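\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lb}{\lambda}
\newcommand{\1}{\mathbf 1}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cent}{\mathrm{cent}}
\newcommand{\pl}{\mathrm{pl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
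\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\title[Equidistribution through Exponential Polynomials]{Weight-Aspect
Equidistribution for a Single Discrete Series through Exponential Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dalal proved a quantitative equidistribution theorem for the local components of
automorphic representations of a reductive group whose Archimedean component is
one prescribed discrete series of growing weight. His argument uses the stable
trace formula, the fundamental lemma, and the bounds of Shin and Templier on
volumes and orbital integrals. We prove the theorem, with the same error term,
without any of these.

The invariant trace formula is used only to see that the trace of a Hecke
operator is an exponential polynomial in the weight, with algebraic frequencies
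of controlled height. An elementary lemma then extracts bounds on the
coefficients from the trivial bound on the trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
This note gives a short proof of the main result of \cite{Dal22}, theorem 9.1.1
there and theorem \ref{mainresult} here. The center and the central character
datum are as general as in \cite{Dal22} and the error term is the same. We also
have no need to exclude a set of small primes.

Shin \cite{Shi12} and Shin--Templier \cite{ST16} proved equidistribution for
families in which the Archimedean component runs over a full discrete series
$L$-packet. Summing over the packet removes all non-semisimple terms from the
trace formula \cite{Art89}. For a single member of the packet these terms are
present, and their global coefficients are hard to estimate. The coefficients
have been bounded \cite{Mat15} and recently computed \cite{Cha26} for
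$\mathrm{GL}_n$, but we know of no such result for general groups.
Kim, Wakatsuki, and Yamauchi \cite{KWY20} handled $\mathrm{GSp}_4$ by evaluating
the non-semisimple terms one at a time. Dalal removes them for every group by
stabilizing, and Peng \cite{Pen19} obtains an exact formula for the traces by
related means. To our knowledge, Dalal's is the only earlier proof of the general
estimate.

We keep the non-semisimple terms, as in \cite{KWY20}, but never estimate a global
coefficient or a $p$-adic orbital integral. The combinations of them that matter
are instead read off from the spectral side by varying the weight. The closest
precedent we know is the work of Chenevier and Ta\"ibi \cite{CT20}. They compute
the elliptic terms at level one for classical groups of small rank by solving a
linear system built from known values of the spectral side. Our argument is a
quantitative counterpart that is uniform in the Hecke operator.

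Several other ingredients are borrowed. The passage from singular to regular
elements in proposition \ref{shape} follows the proof of \cite[thm 5.1]{Art89}.
The families, the test function at infinity, and the Poisson summation for the
main term follow \cite{Dal22}. So does the appeal to \cite{SR99} on the spectral
side, which is credited there to Vogan. Lemma \ref{coeff} is an inequality in the
spirit of Ingham's \cite{Ing36}, proved with the classical device of a peak
function.

\subsection{Summary}
\subsubsection{Dalal's work}
Let $\pi_0$ be a discrete series of regular weight $\xi$, and let $m(\xi)$
measure the distance from $\xi$ to the walls. Consider the automorphic
representations of a fixed level with $\pi_\infty = \pi_0$. The theorem says that
the normalized trace on this family of a Hecke operator of degree at most
$\kappa$ at a set of places $S_1$ is a Plancherel average, up to an error
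\[
O(q_{S_1}^{A + B\kappa} m(\xi)^{-1}).
\]
The proof in \cite{Dal22} expands the trace over iterated endoscopic groups and
their $z$-extensions, and bounds the transfers of the test function to each. It
then extends the formula of \cite{Art89} and the estimates of \cite{ST16} to all
these groups. Those estimates include a uniform bound on orbital integrals that
comes from motivic integration.

\subsubsection{The simplification}
The idea is visible in the Eichler--Selberg formula. On level one cusp forms of
even weight $k \geq 4$,
\[
\frac{\tr T_n}{n^{(k-1)/2}} = \frac{k-1}{12\sqrt n}\,\delta_{n = \square}
+ \sum_{a^2 < 4n} c_a \sin((k-1)\theta_a)
- \frac12 \sum_{dd' = n} \Big(\frac{\min(d,d')}{\sqrt n}\Big)^{k-1},
\]
where $2\sqrt n\cos\theta_a = a$ and the $c_a$ involve class numbers. Suppose
that nothing were known about the $c_a$. The left side is still bounded by the
dimension of the space times the norm of the operator. Also, distinct frequencies
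on the right differ by at least a fixed power of $1/n$. Such frequencies can be
told apart using polynomially many values of $k$, so the $c_a$ are at most
polynomial in $n$.

In general there are three steps:
\begin{enumerate}
\item
Show that the non-central part of the trace formula is an exponential polynomial
in $\xi$. Its polynomial coefficients grow more slowly than $\dim \xi$ by a
factor of $m(\xi)$, and its frequencies are algebraic of small height
(proposition \ref{shape}).
\item
Apply this to the identity operator to bound the size of the family. This gives a
trivial bound for the trace of every Hecke operator.
\item
Convert the trivial bound into a bound on each coefficient (lemma \ref{coeff} and
proposition \ref{errorbound}).
\end{enumerate}
Section \ref{background} states the results we quote. None of them says anything
about the size of a term as the Hecke operator varies.

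\subsection{Notational Conventions}
We stay close to the notation of \cite{Dal22}.

\noindent Groups
\begin{itemize}
\item
$G$ is a connected reductive group over a number field $F$ and is not a torus.
Its center is $Z$.
\item
Except when discussing finite places of $F$, we view $G$ over $\Q$ by restriction
of scalars. Levi subgroups, roots, dimensions, and the representation $\Ad$ on
$\mf g = \Lie G$ refer to this $\Q$-group.
\item
$G_\infty$, $G^\infty$, $G_S$, and $G^{S,\infty}$ are the adelic points at
infinity, away from infinity, at $S$, and away from $S$ and infinity.
\item
For a Levi $M$, the groups $A_{M,\rat}$ and $A_{M,\infty}$ are the identity
components of the real points of the maximal $\Q$-split and $\R$-split central
tori.
\item
$G^1_\infty$ is the common kernel of the absolute values of the real algebraic
characters of $G$. Thus $G_\infty = G^1_\infty \times A_{G,\infty}$, and
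$Z^1_\infty = Z_\infty \cap G^1_\infty$ is compact.
\item
$M_\gamma$ is the connected centralizer of $\gamma$ in $M$, and $D^G$ is the Weyl
discriminant.
\end{itemize}
\noindent Representations and measures
\begin{itemize}
\item
$m_\disc(\pi)$ is the multiplicity of $\pi$ in the discrete part of
$L^2(G(F)A_{G,\rat} \bs G(\A))$, and $\om_\pi$ is its central character.
\item
$\Pi_\disc(\xi)$ is the discrete series $L$-packet of weight $\xi$. Its size does
not depend on $\xi$.
\item
$G^1_\infty$ has the positive Euler--Poincar\'e measure. For this measure the
members of $\Pi_\disc(\xi)$ have formal degree
$d_\xi = \dim\xi/|\Pi_\disc(\xi)|$. The group $Z^1_\infty$ has volume $1$.
\item
$\tau'(G)$ and $\tau'(Z)$ are the volumes of $G(F)A_{G,\rat} \bs G(\A)$ and
$Z(F)A_{G,\rat} \bs Z(\A)$. Both use the same measure on
$A_{G,\infty}/A_{G,\rat}$.
\end{itemize}
Finally, $\N$ contains $0$, and $z^n = z_1^{n_1} \cdots z_r^{n_r}$ for
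$z \in \C^r$ and $n \in \N^r$.

\section{Trace Formula Background}\label{background}

\subsection{Discrete Series}\label{dseries}
Assume that $G_\infty$ has discrete series. Fix an elliptic maximal torus $T$
over $\R$ and a system $\Phi^+$ of positive roots. Let
$\alpha_1, \dotsc, \alpha_r$ be the simple roots, $\rho$ the half-sum of
$\Phi^+$, and $\ell = |\Phi^+|$. Also fix a unitary character $\nu$ of
$A_{G,\infty}/A_{G,\rat}$.

For dominant $\xi \in X^*(T)$, let $\pi^1_\xi$ be the discrete series of
$G^1_\infty$ with Harish-Chandra parameter $\xi + \rho$ and central character
$\xi|_{Z^1_\infty}$. Put $\pi_\xi = \pi^1_\xi \otimes \nu$ and call its central
character $\om_\xi$. Every discrete series on which $A_{G,\infty}$ acts by $\nu$
is some $\pi_\xi$ for one of the finitely many choices of $\Phi^+$. We say that
$\xi$ is \emph{regular} if $\langle \xi, \alpha_i^\vee \rangle \geq 1$ for all
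$i$.

For $J \subseteq \Phi^+$, set
\[
P_J(\xi) = \prod_{\alpha \in J} \langle \xi + \rho, \alpha^\vee \rangle, \qquad
m(\xi) = \min_{\alpha \in \Phi^+} \langle \xi + \rho, \alpha^\vee \rangle.
\]
Let $\mc P$ be the span of the $P_J$ with $J \neq \Phi^+$. By Weyl's dimension
formula,
\begin{equation}\label{saving}
P_J(\xi) \ll \frac{\dim \xi}{m(\xi)} \qquad (J \neq \Phi^+,\ \xi \text{ dominant}).
\end{equation}

\subsubsection{Characters}
Let $\Theta_\xi$ be the character of $\pi^1_\xi$.

\begin{thm}[{\cite{HC65, HC66}}]\label{character}
Let $T'$ be a maximal torus over $\R$, and let $\mc C$ be a connected component
of the regular set of $T'(\R) \cap G^1_\infty$. Let $y$ run over the isomorphisms
$T'_\C \to T_\C$ induced by conjugation in $G(\C)$. There are constants $c_y$
such that for all dominant $\xi$ and all $\gamma \in \mc C$,
\[
\Theta_\xi(\gamma) = \sum_y c_y
\frac{\xi(y\gamma)}{\prod_{\alpha \in \Phi^+} (1 - \alpha(y\gamma)^{-1})}.
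\]
If $c_y \neq 0$, then $|\mu(y\gamma)| \leq 1$ for all dominant $\mu$ and all
$\gamma \in \mc C$.
\end{thm}

That the constants depend on $\xi$ only through $\Phi^+$ is the coherence of
discrete series under translation \cite{Zuc77}; see \cite{Her98} for formulas.
The last assertion comes from the boundedness of $|D^G|^{1/2}\Theta_\xi$ for
every $\xi$. The references treat connected semisimple groups. This suffices
because $\pi^1_\xi$ is induced from $Z^1_\infty G_{\mathrm{der}}(\R)^0$.

\subsubsection{Pseudocoefficients}
Fix a maximal compact subgroup $K_\infty$. By \cite{CD90}, there are
$K_\infty$-finite functions $\varphi_\xi \in C_c^\infty(G^1_\infty)$, all
supported in one compact set, such that $\varphi_\xi$ has trace $1$ on
$\pi^1_\xi$ and trace $0$ on every other irreducible tempered representation.
They are cuspidal, meaning that they have trace $0$ on representations induced
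from proper parabolics. By the Langlands classification, $\varphi_\xi$ also has
trace $0$ on each irreducible representation with infinitesimal character
different from that of $\pi^1_\xi$.

Let $b \in C_c^\infty(A_{G,\infty}/A_{G,\rat})$ be a function independent of
$\xi$, to be chosen in section \ref{spectralside}. We also regard $b$ as a
function on $G_\infty$. Our test function at infinity is
\[
f_\xi(ga) = \varphi_\xi(g)\, b(a)\, \nu(a)^{-1} \qquad
(g \in G^1_\infty,\ a \in A_{G,\infty}).
\]
The Plancherel formula gives
\begin{equation}\label{centralvalue}
f_\xi(z) = d_\xi\, b(z)\, \om_\xi(z)^{-1} \qquad (z \in Z_\infty).
\end{equation}

\subsection{Invariant Trace Formula}
For a Levi $M$ over $\R$ and $\gamma \in M_\infty$, let $I_M(\gamma, \cdot)$ be
Arthur's invariant distribution on $G_\infty$. The analogous distribution
$I^M_M(\gamma, \cdot)$ on $M_\infty$ is the ordinary orbital integral, normalized
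by $|D^M|^{1/2}$. Write $I$ for the global distribution of the invariant trace
formula.

\begin{thm}[{\cite{Art88a, Art88b}}]\label{traceformula}
Let $h \in C_c^\infty(G^\infty)$. Then
\[
I(f_\xi \otimes h) = \sum_\pi (m_\disc(\pi) + c(\pi)) \tr \pi(f_\xi \otimes h),
\]
where $\pi$ runs over irreducible unitary representations of $G(\A)/A_{G,\rat}$,
and $c(\pi) = 0$ if $\pi_\infty$ has regular infinitesimal character. Also,
\begin{equation}\label{geom}
I(f_\xi \otimes h) = \tau'(G) \sum_{z \in Z(F)} f_\xi(z) h(z)
+ \sum_{(M,\gamma) \in \Gamma(h)} c_h(M,\gamma)\, I_M(\gamma, f_\xi),
\end{equation}
where the finite set $\Gamma(h)$ and the numbers $c_h(M,\gamma)$ are independent
of $\xi$. Each pair consists of a rational Levi $M$ and an element
$\gamma \in M(F)$ such that:
\begin{enumerate}
\item
either $M \neq G$ or $\gamma \notin Z(F)$,
\item
$\Ad\gamma$ has the same characteristic polynomial as $\Ad g$ for some
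$g \in \Supp h$,
\item
$A_{M,\infty} = A_{M,\rat} A_{G,\infty}$.
\end{enumerate}
\end{thm}

This is the invariant trace formula for a function that is cuspidal at infinity,
as set out in \cite[\S3]{Art89} before any stability is used. The spectral side
is \cite[thm 7.1]{Art88b}. The terms $c(\pi)$ come from representations of proper
Levis fixed by a non-trivial Weyl element, which forces a singular infinitesimal
character.

The geometric side is \cite[thm 3.3]{Art88b}. Its index set and global
coefficients depend on the function at infinity only through a compact set
containing the support. By cuspidality, the splitting formula
\cite[prop 9.1]{Art88a} leaves only one term for each pair. So $c_h(M,\gamma)$ is
a global coefficient times the orbital integral at $\gamma$ of the constant term
of $h$ along $M$. This gives (2); the integrality of $\gamma$ outside the
auxiliary finite set of places is made explicit in \cite[\S2]{Art02}. Finally,
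the distribution at infinity is first defined using $A_{M,\rat}$. By the descent
formula \cite[thm 8.1]{Art88a}, it vanishes on cuspidal functions unless (3)
holds, and it is then a constant multiple of $I_M$. The need for this last step
is pointed out in \cite[\S2.1.3]{Dal22}.

\subsection{Distributions at Infinity}
In this subsection, $M$ is a Levi over $\R$ and $\gamma = \sigma u$ is the Jordan
decomposition of an element of $M_\infty$.

\begin{thm}[Arthur]\label{local}
The following hold.
\begin{enumerate}
\item
$I_M(\gamma, f_\xi)$ is the limit of $I_M(a\gamma, f_\xi)$ as $a \to 1$ through
elements of $A_{M,\infty}$ with $G_{a\sigma} \subseteq M$.
\item
If $G_\sigma \subseteq M$, there is $\phi \in C_c^\infty(M_\infty)$ such that
$I_M(\cdot, f_\xi) = I^M_M(\cdot, \phi)$ on a conjugation-invariant neighborhood
of $\sigma$ in $M_\sigma(\R)$.
\item
Let $T' \subseteq M$ be a maximal torus over $\R$. There is a constant
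$c(M,T')$, independent of $\xi$ and zero unless $T'$ is elliptic in $M$, such
that
\[
I_M(ga, f_\xi) = c(M,T')\, b(a) \nu(a)^{-1} |D^G(g)|^{1/2} \Theta_\xi(g^{-1})
\]
for all $G$-regular $g \in T'(\R) \cap G^1_\infty$ and all $a \in A_{G,\infty}$.
\end{enumerate}
\end{thm}

Part (1) is \cite[(2.2)]{Art88a}, in which the terms for larger Levis vanish by
cuspidality and descent \cite[cor 8.3]{Art88a}. Part (2) is \cite[(2.3)]{Art88a}.
Part (3) is \cite[thm 5.1]{Art93} for the cuspidal function $f_\xi$.

\begin{thm}[{Harish-Chandra, see \cite[Appendix]{Art89}}]\label{limit}
There are finitely many triples $(T_j, C_j, q_j)$ such that for all
$\phi \in C_c^\infty(M_\infty)$,
\[
I^M_M(\gamma, \phi) = \sum_j \lim_{\substack{X \to 0 \\ X \in C_j}}
\partial(q_j)\, I^M_M(\sigma e^X, \phi).
\]
Here $T_j$ is a maximal torus of $M_\sigma$ over $\R$, and $C_j$ is a connected
component of the $M_\sigma$-regular set in $\Lie T_j(\R)$. The element $q_j$ of
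the symmetric algebra of $\Lie T_j(\C)$ is harmonic for the Weyl group of
$M_\sigma$ and homogeneous of degree $\frac12(\dim M_\gamma - \rank M)$.
\end{thm}

The general case reduces to the unipotent one by descent to $M_\sigma$, and the
degree is forced by the behavior of both sides under dilation of the Lie algebra.
The harmonic elements are the derivatives of the product of the positive coroots
\cite{Ste64}. Hence $q_j$ is a linear combination of products of $\deg q_j$
\emph{distinct} positive coroots of $M_\sigma$.

\section{Lemmas on Exponential Polynomials}

\subsection{Bounds on Coefficients}
On polynomials of degree at most $\ell$ in $r$ variables, use the norm
$\|p\| = \max\{|p(n)| : n \in \{0, \dotsc, \ell\}^r\}$. On $\C^r$, use the
maximum norm $|\cdot|$.

\begin{lem}\label{coeff}
Let $H \geq 2$ be an integer. Let $\mc Z \subset \C^r$ be a set of at most $H$
points, with mutual distances at least $1/H$, whose coordinates all satisfy
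$1/H \leq |z_i| \leq 1$. Suppose that
\[
u(n) = \sum_{z \in \mc Z} p_z(n) z^n, \qquad \deg p_z \leq \ell,
\]
satisfies $|u(n)| \leq (1 + |n|)^\ell$ for all $n \in \N^r$. Then there is $C$,
depending only on $r$ and $\ell$, such that:
\begin{enumerate}
\item
$\|p_z\| \leq \exp(CH^2)$ for all $z \in \mc Z$,
\item
$\|p_z\| \leq H^C$ if $|z_1| = \dotsb = |z_r| = 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $z \in \mc Z$. Suppose that $\phi \in \C[x_1, \dotsc, x_r]$ equals $1$ at $z$
and vanishes on the rest of $\mc Z$. Put
\[
\psi = 1 - (1 - \phi^{\ell+1})^{\ell+1} = \sum_k c_k x^k.
\]
Then $\psi - 1$ vanishes to order greater than $\ell$ at $z$, and $\psi$ does so
at the other points of $\mc Z$. Therefore
\[
\sum_k c_k u(n+k)
= \sum_{w \in \mc Z} \big[ p_w(x_1\partial_1, \dotsc, x_r\partial_r)(x^n \psi) \big]_{x = w}
= p_z(n) z^n.
\]
Each $|c_k|$ is at most the supremum of $|\psi|$ on the unit torus $\mathbb T^r$.
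Also, $|z^n| \geq H^{-r\ell}$ for $n \in \{0, \dotsc, \ell\}^r$. Hence
\begin{equation}\label{filter}
\|p_z\| \ll_{r,\ell} H^{r\ell} (1 + \deg\phi)^{r + \ell}
\big(1 + \sup\nolimits_{\mathbb T^r} |\phi|\big)^{(\ell+1)^2}.
\end{equation}

It remains to choose $\phi$. For each $w \neq z$ in $\mc Z$, pick an index $i(w)$
with $|z_{i(w)} - w_{i(w)}| \geq 1/H$, and let
\[
\phi_0(x) = \prod_{w \neq z} \frac{x_{i(w)} - w_{i(w)}}{z_{i(w)} - w_{i(w)}}.
\]
For $x \in \mathbb T^r$ and $\delta = |x - z| \leq 2$, we have
$|\phi_0(x)| \leq (1 + H\delta)^H \leq \exp(H^2\delta)$. Taking $\phi = \phi_0$
in \eqref{filter} proves (1).

If $z \in \mathbb T^r$, take instead
\[
\phi(x) = \phi_0(x) \prod_{i=1}^r \Big(\frac{1 + x_i/z_i}{2}\Big)^{8H^4}.
\]
On $\mathbb T^r$ we have
$|(1 + x_i/z_i)/2|^2 = 1 - |x_i - z_i|^2/4 \leq \exp(-|x_i - z_i|^2/4)$, so
\[
|\phi(x)| \leq \exp(H^2\delta - H^4\delta^2) \leq e^{1/4}.
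\]
Since $\deg\phi \leq H + 8rH^4$, inequality \eqref{filter} proves (2).
\end{proof}

\subsection{Separation of Frequencies}
The hypotheses on $\mc Z$ will come from Liouville's inequality.

\begin{lem}\label{liouville}
Let $Q$ and $d$ be positive integers. Let $\mc A$ be the set of
$x \in \C^\times$ such that $Qx$ is an algebraic integer of degree at most $d$
whose conjugates all have modulus at most $Q^2$. There is $c$, depending only on
$d$, such that the following hold for every $H \geq (2Q)^c$. The set $\mc A$ has
at most $H$ elements, and distinct elements differ by at least $1/H$. Each
$x \in \mc A$ has $|x| \geq 1/H$, and if $|x| < 1$ then $|x| \leq 1 - 1/H$.
\end{lem}

\begin{proof}
The minimal polynomial of $Qx$ has integer coefficients of size at most
$(1 + Q^2)^d$, which bounds $|\mc A|$. For $x, x' \in \mc A$, the numbers $Qx$,
$Q(x - x')$, and $Q^2(1 - x\bar x)$ are algebraic integers of degree at most
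$d^2$ with conjugates bounded by $2Q^4$. A non-zero algebraic integer has norm at
least $1$ in absolute value. So each of the three is either zero or of modulus at
least $(2Q^4)^{-d^2}$.
\end{proof}

\section{Set-Up of the Computation}

\subsection{Conditions and Families}\label{cndtns}
Fix a central character datum $(\mf X, \chi)$. That is, $\mf X$ is a closed
subgroup of $Z(\A)$ containing $A_{G,\infty}$ such that $Z(F)\mf X$ is closed,
and $\chi$ is a character of $\mf X$ trivial on $\mf X \cap Z(F)$. As in
\cite{Dal22}, $\mf X$ is the restricted product of a group $\mf X_\infty$ and of
groups $\mf X_v$ at the finite places.

We assume that $\chi$ is trivial on $A_{G,\rat}$. It is then unitary, since
$Z(F)A_{G,\rat} \bs Z(\A)$ is compact. This loses nothing. In general, let $\eta$
be the quasi-character of $G(\A)$ that agrees with $\chi$ on $A_{G,\rat}$ and
factors through the absolute values of the rational characters. Replacing each
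$\pi$ by $\pi \otimes \eta^{-1}$ and each test function $\varphi$ by
$\eta\varphi$ changes neither side of the theorem. We take
$\nu = \chi|_{A_{G,\infty}}$ in section \ref{dseries}.

Write $\ms H(G_S, \chi_S)$ for the smooth functions on $G_S$ that transform by
$\chi^{-1}$ under $\mf X_S$ and have compact support modulo $\mf X_S$. The
following data are fixed:
\begin{itemize}
\item
a finite set $S_0$ of finite places and a function
$\varphi_{S_0} \in \ms H(G_{S_0}, \chi_{S_0})$,
\item
an open compact subgroup $U^{S_0,\infty} \subset G^{S_0,\infty}$ such that $\chi$
is trivial on $\mf X \cap U^{S_0,\infty}$.
\end{itemize}
The following data vary:
\begin{itemize}
\item
a discrete series $\pi_0 = \pi_\xi$ of regular weight, with $\om_\xi = \chi$ on
$\mf X_\infty$,
\item
a finite set $S_1$ of finite places outside $S_0$ such that
$U^{S_0,\infty} = K_{S_1} \times U^{S,\infty}$, where $S = S_0 \sqcup S_1$ and
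$K_{S_1}$ is a product of hyperspecial subgroups $K_v$,
\item
an integer $\kappa \geq 0$ and a function
$\varphi_{S_1} \in \ms H(G_{S_1}, K_{S_1}, \chi_{S_1})^{\leq \kappa}$.
\end{itemize}
The last space consists of the $K_{S_1}$-biinvariant elements of
$\ms H(G_{S_1}, \chi_{S_1})$ that are supported on
$\mf X_{S_1} \prod_{v \in S_1} B_v(\kappa)$, where
\[
B_v(\kappa) = \bigcup_{\|\lb\| \leq \kappa} K_v \lb(\varpi_v) K_v.
\]
Here $\varpi_v$ is a uniformizer and $\lb$ runs over the cocharacters in the
Cartan decomposition. The norm is a fixed Weyl- and Galois-invariant norm on the
cocharacters of a maximal torus of $G_{\overline F}$. Another choice only
rescales $\kappa$.

Let $q_{S_1}$ be the product of the residue cardinalities $q_v$ for $v \in S_1$.
Haar measures at finite places are fixed so that each $K_v$ and $K_v \cap \mf X_v$
has volume $1$, as for the canonical measures of \cite{Dal22}. Put
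$\varphi_S = \varphi_{S_0} \otimes \varphi_{S_1}$ and
$\wh\varphi_S(\pi_S) = \tr \int_{G_S/\mf X_S} \varphi_S(g) \pi_S(g) \, dg$.

The family $\mc F$ is given by the weights
\[
a_{\mc F}(\pi) = m_\disc(\pi) \dim (\pi^{S,\infty})^{U^{S,\infty}}
\]
for $\pi$ such that $\pi_\infty = \pi_0$, $\om_\pi|_{\mf X} = \chi$, and
$\pi_{S_1}$ has a non-zero $K_{S_1}$-fixed vector. All other $\pi$ have weight
$0$.

\subsection{The Limiting Distribution}\label{limitdist}
For a unitary character $\om_S$ of $Z_S$ extending $\chi_S$, let
\[
E^\pl(\wh\varphi_S | \om_S) = \int_{Z_S/\mf X_S} \varphi_S(z) \om_S(z) \, dz.
\]
By Plancherel inversion at the points of $Z_S$, this is the density at $\om_S$ of
the pushforward of $\wh\varphi_S \, d\mu^\pl$ under $\pi_S \mapsto \om_{\pi_S}$.
It is thus the conditional Plancherel expectation of \cite[\S8.3]{Dal22}.

Put $V = Z^{S,\infty} \cap U^{S,\infty}$ and $L = Z(F) \cap U^{S,\infty}$. Let
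$\Om_{\mc F}$ be the set of characters of $Z(\A)$ that are trivial on $Z(F)$ and
$V$, equal to $\chi$ on $\mf X$, and equal to $\om_\xi$ on $Z_\infty$. Define
\begin{equation}\label{E}
E(\wh\varphi_S | \om_\xi, L, \chi_S)
= \frac{\vol(V)}{\tau'(Z)} \sum_{\om \in \Om_{\mc F}} E^\pl(\wh\varphi_S | \om_S).
\end{equation}

\begin{note}
This is the main term of \cite[prop 8.3.5]{Dal22}. Indeed, each non-empty fiber
of $\om \mapsto \om_S$ on $\Om_{\mc F}$ has
$[Z^{S,\infty} : Z(F) V \mf X^{S,\infty}]$ elements, while
\[
\tau'(Z) = [Z^{S,\infty} : Z(F)V] \vol(V) \vol(L A_{G,\rat} \bs Z_S Z_\infty).
\]
So \eqref{E} equals
\[
\frac{1}{[Z(F)V\mf X^{S,\infty} : Z(F)V] \vol(L A_{G,\rat} \bs Z_S Z_\infty)}
\sum_{\om_S} E^\pl(\wh\varphi_S | \om_S),
\]
with the sum over the $S$-components of members of $\Om_{\mc F}$. In
\cite{Dal22} these $\om_S$ are described by their values on $L$ and $\mf X_S$. We
read that description as including the existence of an extension in
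$\Om_{\mc F}$, which is how the sum arises there.
\end{note}

\subsection{Spectral Side}\label{spectralside}
Choose an open compact subgroup $U_{S_0}$ under which $\varphi_{S_0}$ is
biinvariant, and put $U = U_{S_0} \times U^{S_0,\infty}$. This group does not
depend on the varying data. Until section \ref{final}, $h$ denotes an arbitrary
compactly supported, $U$-biinvariant function on $G^\infty$. Implied constants may
depend on the fixed data, but not on $h$ or $\xi$.

By the unit theorem for tori, $Z(F) \cap U$ projects to a cocompact lattice
$\Lambda$ in $A_{G,\infty}/A_{G,\rat}$. Choose $b$ to have integral $1$ and
constant $\Lambda$-periodization. Then, for characters $\theta$ trivial on
$\Lambda$,
\begin{equation}\label{bhat}
\int b(a)\theta(a) \, da = \begin{cases} 1 & \theta = 1, \\ 0 & \theta \neq 1. \end{cases}
\end{equation}

Let $\Om_\xi$ be the set of characters of $Z(\A)$ that are trivial on $Z(F)$ and
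$Z^\infty \cap U$ and equal to $\om_\xi$ on $Z_\infty$. Any two of them differ by
a character of the finite group
\[
C_U = Z(\A)/Z(F) Z_\infty (Z^\infty \cap U).
\]
Call $\xi$ \emph{admissible} if it is regular and $\Om_\xi \neq \emptyset$. In
that case $\om_\xi$ is trivial on $Z(F) \cap U$.

\begin{prop}\label{spectral}
If $\xi$ is admissible, then
\[
I(f_\xi \otimes h) = \sum_{\pi : \pi_\infty = \pi_\xi} m_\disc(\pi) \tr \pi^\infty(h).
\]
\end{prop}

\begin{proof}
Suppose that $\pi$ contributes to the spectral side of theorem
\ref{traceformula}, and write $\pi_\infty = \pi^1 \otimes \nu'$. Then $\pi^1$ has
infinitesimal character $\xi + \rho$. So $c(\pi) = 0$ and $\pi$ is automorphic.

By \cite{SR99}, an irreducible unitary representation of
$G_{\mathrm{der}}(\R)^0$ with this infinitesimal character is a module
$A_{\mf q}(\lb)$, where $\lb$ is Weyl-conjugate to $\xi$ and orthogonal to the
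roots of the Levi factor of $\mf q$. As $\xi$ is regular, that Levi factor is the
compact Cartan subalgebra, and so the module is a discrete series. Hence $\pi^1$
is tempered, which forces $\pi^1 = \pi^1_\xi$.

Since $\pi$ has a $U$-fixed vector, $\om_{\pi_\infty}$ is trivial on
$Z(F) \cap U$. The same is true of $\om_\xi$, so $\nu'/\nu$ is trivial on
$\Lambda$. By \eqref{bhat}, $\nu' = \nu$ and $\tr \pi_\infty(f_\xi) = 1$.
\end{proof}

\section{Geometric Side}
Write $I_\cent(\xi, h)$ and $R(\xi, h)$ for the first and second terms on the
right of \eqref{geom}.

\subsection{The Main Term}
For a character $\om$ of $Z(\A)$, let
$\bar h(\om) = \int_{Z^\infty} h(z)\om(z) \, dz$.

\begin{prop}\label{mainterm}
If $\xi$ is admissible, then
\[
I_\cent(\xi, h) = \frac{\tau'(G)\, d_\xi}{\tau'(Z)} \sum_{\om \in \Om_\xi} \bar h(\om)
\ll \|h\|_1 \dim\xi.
\]
\end{prop}

\begin{proof}
Insert \eqref{centralvalue} and apply Poisson summation for the lattice $Z(F)$ in
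$Z(\A)/A_{G,\rat}$. A character $\om$ of the quotient contributes
\[
\frac{\tau'(G)\, d_\xi}{\tau'(Z)}\, \bar h(\om)
\int_{Z_\infty/A_{G,\rat}} b(z)\, (\om_\infty/\om_\xi)(z) \, dz.
\]
This vanishes unless $\om$ is trivial on $Z^\infty \cap U$ and
$\om_\infty = \om_\xi$ on $Z^1_\infty$. In that case $\om_\infty/\om_\xi$ is
trivial on $\Lambda$. By \eqref{bhat}, the integral is then $1$ if
$\om \in \Om_\xi$ and $0$ otherwise.

For the bound, $|\Om_\xi| \leq |C_U|$. Also, $U$-invariance gives
$|\bar h(\om)| \leq \|h\|_1 \vol(Z^\infty \cap U)/\vol(U)$.
\end{proof}

\subsection{Shape of the Error Term}
\begin{dfn}
A positive integer $N$ is a \emph{denominator} for $h$ if the characteristic
polynomial of $N \Ad g$ has coefficients in $\wh\Z$ for every $g \in \Supp h$.
\end{dfn}

\begin{prop}\label{shape}
Let $N$ be a denominator for $h$. There are a finite set $\mc T \subset T(\C)$
and polynomials $p_t \in \mc P$ such that for all dominant $\xi$,
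\[
R(\xi, h) = \sum_{t \in \mc T} p_t(\xi)\, \xi(t).
\]
Each $t \in \mc T$ satisfies:
\begin{enumerate}
\item[(a)]
$|\mu(t)| \leq 1$ for all dominant $\mu$,
\item[(b)]
the characteristic polynomial of $N \Ad t$ lies in $\Z[x]$, and the eigenvalues
of $\Ad t$ have modulus at most $N$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to put $I_M(\gamma, f_\xi)$ in this form for one pair
$(M,\gamma) \in \Gamma(h)$. Let $\sigma$ be the semisimple part of $\gamma$, and
let $\sigma_1$ be the component of $\sigma$ in $G^1_\infty$.

\underline{Reduction to regular elements:}
Choose $Y \in \Lie(A_{M,\infty} \cap G^1_\infty)$ on which no root outside $M$
vanishes. For small $s > 0$, the connected centralizer of $\sigma e^{sY}$ in $G$
is $M_\sigma$. Since $e^{sY}$ is central in $M$, the triples of theorem
\ref{limit} for $\gamma$ also serve for $e^{sY}\gamma$. Parts (1) and (2) of
theorem \ref{local} therefore give
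\begin{equation}\label{doublelimit}
I_M(\gamma, f_\xi) = \lim_{s \to 0^+} \sum_j
\lim_{\substack{X \to 0 \\ X \in C_j}} \partial(q_j)\, I_M(\sigma e^{sY + X}, f_\xi).
\end{equation}
We may keep $X$ in $\Lie G^1_\infty$, because $q_j$ is a polynomial in coroots.
By part (3), only the $T_j$ that are elliptic in $M$ contribute. If there are
none, then $I_M(\gamma, f_\xi) = 0$, so assume that there is at least one.

\underline{The expansion and (a):}
Fix such a $j$ and a small $\epsilon > 0$. The points $W = sY + X$ with
$0 < s < \epsilon$, $X \in C_j$, and $\|X\| < \epsilon s$ form a connected set on
which $\sigma e^W$ is $G$-regular. On this set, for each $y$ as in theorem
\ref{character},
\[
|D^G(\sigma e^W)|^{1/2} \prod_{\alpha \in \Phi^+} \big(1 - \alpha(y(\sigma_1 e^W))\big)^{-1}
\]
is a constant multiple of $e^{-\langle \rho, yW \rangle}$, as one sees by
squaring. So theorems \ref{local}(3) and \ref{character} give
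\[
I_M(\sigma e^W, f_\xi) = \sum_y c_{j,y}\, \xi(t_y)\, e^{-\langle \xi + \rho, yW \rangle},
\qquad t_y = y(\sigma_1^{-1}),
\]
with $c_{j,y}$ independent of $\xi$ and $W$. Letting $W \to 0$ in the last
assertion of theorem \ref{character} shows that $t_y$ satisfies (a) whenever
$c_{j,y} \neq 0$.

The $j$th term of \eqref{doublelimit} is now
\[
\sum_y c_{j,y}\, q_j\big({-(\xi + \rho)} \circ y\big)\, \xi(t_y).
\]
By the remark after theorem \ref{limit}, each polynomial here is a linear
combination of the $P_J$ with $|J| = \frac12(\dim M_\gamma - \rank G)$. Condition
(1) of theorem \ref{traceformula} gives $\dim M_\gamma < \dim G$. So
$|J| < \ell$, and the polynomials lie in $\mc P$.

\underline{Property (b):}
Since roots come in pairs $\pm\alpha$, the operators $\Ad t_y$ and $\Ad\gamma$
have the same eigenvalues. By condition (2) of theorem \ref{traceformula}, the
characteristic polynomial of $N\Ad\gamma$ has coefficients in
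$\Q \cap \wh\Z = \Z$.

The element $\sigma$ lies in a torus $T_j$ that is elliptic in $M$. By condition
(3), it is the product of some $a \in A_{M,\rat}$, an element of $A_{G,\infty}$,
and an element of a compact subgroup of $T_j(\R)$. Decompose $\mf g$ into weight
spaces $\mf g_\beta$ for the maximal $\Q$-split central torus of $M$. These are
defined over $\Q$, and every eigenvalue of $\Ad\gamma$ on $\mf g_\beta$ has
modulus $\beta(a)$. The determinant of $N\Ad\gamma$ on $\mf g_\beta$ is rational,
integral, and non-zero. Hence $N\beta(a) \geq 1$. Applying this to $-\beta$ gives
$\beta(a) \leq N$.
\end{proof}

\subsection{Error Term Bound}
We begin with the trivial bound.

\begin{lem}\label{trivial}
If $\xi$ is admissible, then $R(\xi, h) \ll \|h\|_1 \dim\xi$.
\end{lem}

\begin{proof}
Apply proposition \ref{shape} to the fixed function $h_0 = \1_U/\vol(U)$. By (a)
and \eqref{saving}, $R(\xi, h_0) \ll \dim\xi$. Propositions \ref{spectral} and
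\ref{mainterm} then give
\[
\sum_{\pi : \pi_\infty = \pi_\xi} m_\disc(\pi) \dim(\pi^\infty)^U \ll \dim\xi.
\]
For general $h$, unitarity gives
$|\tr\pi^\infty(h)| \leq \|h\|_1 \dim(\pi^\infty)^U$. So
$I(f_\xi \otimes h) \ll \|h\|_1 \dim\xi$, and $I_\cent(\xi,h)$ obeys the same
bound.
\end{proof}

Lemma \ref{coeff} now improves this by a factor of $m(\xi)$.

\begin{prop}\label{errorbound}
There is $B_0$, depending only on $G$, such that for all admissible $\xi$ and all
$h$ with denominator $N$,
\[
R(\xi, h) \ll \|h\|_1 N^{B_0} \frac{\dim\xi}{m(\xi)}.
\]
\end{prop}

\begin{proof}
We may assume that $\|h\|_1 = 1$. Let $e$ be the determinant of the Cartan
matrix, and let $\mu_1, \dotsc, \mu_r$ be the elements of the root lattice with
$\langle \mu_i, \alpha_j^\vee \rangle = e\delta_{ij}$. Write
\[
\xi = \xi_0 + \sum_i k_i \mu_i, \qquad k \in \N^r, \qquad
1 \leq \langle \xi_0, \alpha_i^\vee \rangle \leq e,
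\]
and put $\xi_n = \xi_0 + \sum_i n_i\mu_i$ for $n \in \N^r$. The $\mu_i$ are
trivial on $Z$, so every $\xi_n$ is admissible. Lemma \ref{trivial} gives
\[
u(n) := R(\xi_n, h) \ll (1 + |n|)^\ell.
\]

Group the terms of proposition \ref{shape} according to the value of
$z = (\mu_1(t), \dotsc, \mu_r(t))$. This gives
\[
u(n) = \sum_{z \in \mc Z} p_z(n) z^n,
\]
where each $p_z$ has the form $n \mapsto p(\xi_n)$ with $p \in \mc P$. The linear
map sending $p$ to $n \mapsto p(\xi_n)$ depends only on the integers
$\langle \xi_0, \alpha_i^\vee \rangle$, so it is one of finitely many maps. We
can therefore write $p_z(n) = \sum_{J \neq \Phi^+} c_J P_J(\xi_n)$ with
$c_J \ll \|p_z\|$. By \eqref{saving},
\begin{equation}\label{almost}
R(\xi, h) = u(k) \ll \frac{\dim\xi}{m(\xi)} \sum_{z \in \mc Z} \|p_z\| \, |z^k|.
\end{equation}

Each $z_i$ is a product of at most $c_0$ eigenvalues of $\Ad t$, where $c_0$
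depends only on $G$. By (b), it lies in the set $\mc A$ of lemma \ref{liouville}
for $Q = N^{c_0}$ and $d = (\dim G)!$. By (a), $|z_i| \leq 1$. So there is an
integer $H = (2N)^{c_1}$, with $c_1$ depending only on $G$, for which $\mc Z$
satisfies the hypotheses of lemma \ref{coeff}, and for which $|z_i| < 1$ implies
$|z_i| \leq 1 - 1/H$. Let $C$ be the constant of that lemma.

Suppose first that $\min_i k_i \geq CH^3$. If $z \in \mathbb T^r$, then
$\|p_z\| \, |z^k| \ll H^C$. Otherwise,
\[
\|p_z\| \, |z^k| \ll \exp(CH^2) (1 - 1/H)^{CH^3} \leq 1.
\]
So the sum in \eqref{almost} is $O(H^{C+1})$.

If instead $\min_i k_i < CH^3$, then $m(\xi) \ll H^3$. Lemma \ref{trivial} then
already gives $R(\xi, h) \ll H^3 \dim\xi/m(\xi)$.
\end{proof}

\begin{cor}\label{fixedcenter}
Let $\xi$ be regular, $\om \in \Om_\xi$, and $N$ a denominator for $h$. Then
\[
\frac{1}{\tau'(G)\, d_\xi} \sum_{\substack{\pi_\infty = \pi_\xi \\ \om_\pi = \om}}
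m_\disc(\pi) \tr\pi^\infty(h)
= \frac{\bar h(\om)}{\tau'(Z)} + O\Big(\frac{\|h\|_1 N^{B_0}}{m(\xi)}\Big).
\]
\end{cor}

\begin{proof}
Every $\pi$ contributing to proposition \ref{spectral} has
$\om_\pi \in \Om_\xi$. So propositions \ref{spectral}, \ref{mainterm}, and
\ref{errorbound} give the formula after summing over $\Om_\xi$. For
$z \in Z^\infty$, replace $h$ by $g \mapsto h(z^{-1}g)$. This preserves $\|h\|_1$
and $N$, and on both sides it multiplies the term of each $\om' \in \Om_\xi$ by
$\om'(z)$. Multiply by $\om(z)^{-1}$ and average over representatives $z$ of
$C_U$.
\end{proof}

\section{Final Computation}\label{final}

\subsection{Weight Aspect}
Recall the data of section \ref{cndtns} and the main term \eqref{E}.

\begin{thm}\label{mainresult}
There are constants $A$ and $B$, depending only on $G$, such that for every
discrete series $\pi_0$ of regular weight $\xi$, every $S_1$ and $\kappa$, and
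every $\varphi_{S_1} \in \ms H(G_{S_1}, K_{S_1}, \chi_{S_1})^{\leq \kappa}$ with
$\|\varphi_{S_1}\|_\infty \leq 1$,
\[
\frac{\vol(U^{S,\infty}) |\Pi_\disc(\xi)|}{\tau'(G) \dim\xi}
\sum_\pi a_{\mc F}(\pi) \wh\varphi_S(\pi_S)
= E(\wh\varphi_S | \om_\xi, L, \chi_S) + O\big(q_{S_1}^{A + B\kappa} m(\xi)^{-1}\big).
\]
The implied constant depends only on $(G, \mf X, \chi)$, $\varphi_{S_0}$, and
$U^{S_0,\infty}$.
\end{thm}

\begin{proof}
There are finitely many choices of $\Phi^+$, so we may fix one. We first replace
$\varphi_S$ by a function of compact support. Choose a compact,
$U_{S_0}K_{S_1}$-biinvariant set $\Sigma \subset G_S$ with
$\mf X_S \Sigma = \Supp\varphi_S$. Let $h_S$ vanish outside $\Sigma$, and put
\[
h_S(g) = \frac{\varphi_S(g)}{\vol\{x \in \mf X_S : xg \in \Sigma\}} \qquad (g \in \Sigma).
\]
Then $\int_{\mf X_S} h_S(xg)\chi(x) \, dx = \varphi_S(g)$ and
$\|h_S\|_1 = \int_{G_S/\mf X_S} |\varphi_S|$. Let
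$h = h_S \otimes \1_{U^{S,\infty}}$.

Let $\om \in \Om_\xi$ restrict to $\chi$ on $\mf X$. If $\pi_\infty = \pi_0$ and
$\om_\pi = \om$, then
\[
m_\disc(\pi)\tr\pi^\infty(h) = \vol(U^{S,\infty})\, a_{\mc F}(\pi)\, \wh\varphi_S(\pi_S),
\qquad
\bar h(\om) = \vol(V)\, E^\pl(\wh\varphi_S | \om_S).
\]
No other central characters contribute to either side of the theorem. Summing
corollary \ref{fixedcenter} over these $\om$, of which there are at most $|C_U|$,
gives the theorem with error $O(\|h\|_1 N^{B_0} m(\xi)^{-1})$.

It remains to bound $N$ and $\|h\|_1$. Choose an integer $c$ such that
$|\langle \alpha, \lb \rangle| \leq c\|\lb\|$ for all roots $\alpha$ and
cocharacters $\lb$. Let $v \in S_1$. For $g \in B_v(\kappa)$, the operator
$q_v^{c\kappa}\Ad g$ preserves the Lie algebra of the reductive model defining
$K_v$. At the places in $S_0$, the set $\Ad(\Supp\varphi_{S_0})$ is compact and
fixed. Outside $S$, the support of $h$ is a compact group. So $h$ has a
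denominator $N = N_0 q_{S_1}^{c\kappa}$, with $N_0$ depending only on
$\varphi_{S_0}$.

If $\|\lb\| \leq \kappa$, then $K_v \cap \lb(\varpi_v) K_v \lb(\varpi_v)^{-1}$
contains the principal congruence subgroup of level $\varpi_v^{c\kappa + 1}$. The
volume of $K_v\lb(\varpi_v)K_v$ is at most the index of this subgroup, which is
$q_v^{O(1+\kappa)}$. The number of such $\lb$ is at most $2^{O(1 + \kappa)}$.
Hence
\[
\|h\|_1 \ll \prod_{v \in S_1} \vol B_v(\kappa) \leq q_{S_1}^{O(1 + \kappa)},
\]
where the constants in the exponents depend only on $G$.
\end{proof}

\begin{note}
Taking a sequence of discrete series with $m(\xi_k) \to \infty$ gives
\cite[thm 9.1.1]{Dal22}. The factor written there as
$\bar\mu^{\mathrm{can}}(U^{S,\infty}_{\mf X})$ is our $\vol(U^{S,\infty})$ when
$\mf X^{S,\infty} \cap U^{S,\infty}$ is given volume $1$. The normalization
$\|\chi_{S_1}\varphi_{S_1}\|_\infty \leq 1$ made in the proof there becomes
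$\|\varphi_{S_1}\|_\infty \leq 1$ after the twist in section \ref{cndtns}. The
hypothesis in \cite{Dal22} that $S_1$ avoid a finite set of bad places is needed
for the orbital integral bounds, and so does not appear here.
\end{note}

\end{document}
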